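# Maximum principles on Berkovich spaces by pulling back lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubler and Rabinoff proved a local and a global maximum principle for classically plurisubharmonic functions on Berkovich spaces. They deduced that the pluriharmonic functions on a quasi-compact space form a finite-dimensional vector space. We give a short proof of these theorems in full generality. It rests on one construction, the preimage of a straight line under a Noether normalization. The same argument gives their theorem on connectivity by curves.

## 1. Introduction

Let $k$ be a complete non-Archimedean field, possibly trivially valued. An *extension* of $k$ means a complete valued extension. Analytic spaces are those of [Ber93]. They need not be strict, good, reduced or separated. We write $\operatorname{Int}X$ for the interior of $X$ relative to $k$, and $\partial X$ for its complement.

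Thuillier [Th, Définition 3.1.5] defined subharmonic functions on smooth strictly analytic curves. (Smooth includes boundaryless.) An upper semicontinuous function $u\colon X\to[-\infty,\infty)$ is *classically psh* if the following holds: for every nontrivially valued extension $K/k$ and every morphism $S\to X_K$ from a smooth connected strictly $K$-analytic curve, the pullback of $u$ to $S$ is subharmonic or identically $-\infty$. This is [GR, Definitions 3.4 and 4.1] written as one condition. By its form, it is preserved by pullback and by extension of the ground field. A function $h\colon X\to\mathbf R$ is *pluriharmonic* if $h$ and $-h$ are classically psh.

**Theorem** (Gubler–Rabinoff [GR, Theorems 1.5, 1.7, 1.9]). *Let $X$ be a nonempty $k$-analytic space and let $u$ be a classically psh function on $X$.*

* **(A)** *If $u$ has a local maximum at $x\in\operatorname{Int}X$, then $u$ is constant in a neighbourhood of $x$.*
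* **(B)** *If $X$ is affinoid, then $u$ attains its maximum on the Shilov boundary $\Gamma(X)$.*
* **(C)** *If $X$ is quasi-compact, then the pluriharmonic functions on $X$ form a finite-dimensional real vector space.*

### Previous work

For smooth curves, (A) is due to Thuillier. For semipositive piecewise linear functions it was proved in [GR′]. To my knowledge, the proof in [GR] is the only previous proof of the full theorem. It has two main parts.

For (A), it first shows that a connected boundaryless space is connected by overconvergent curves. This uses recursively defined paths in a polydisc, a locality lemma for these paths based on the explicit topology of the Berkovich disc, and the path-lifting argument of [Ber90, Lemma 3.2.5].

For (B), it stratifies $\partial X$ using Temkin's graded reductions and Ducros's description of the boundary. It identifies the deepest strata with $\Gamma(X)$, and then applies (A) by induction on the dimension.

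Connectivity of rigid points by curves was proved, in various settings, by de Jong [dJ, Proposition 6.1.1], Berkovich [Ber07, Theorem 4.1.1], and Achinger–Lara–Youcis [ALY, Proposition A.2]. As noted in [GR], Berkovich's theorem gives another route to the connectivity needed for (A). We use none of these theorems, and no result of [GR] or [GR′].

### What is new

The new contribution is the proof. We choose a Noether normalization $\varphi\colon Y\to\mathbf D^n$ and consider the curves $\varphi(y)=a+tb$.

* For (B), **one line in a generic direction** suffices, because the boundary of its preimage maps into $\Gamma(Y)$. This replaces the graded reductions, the stratification and the induction. It also makes (B) independent of (A).
* For (A), **the lines through the origin form one compact family**. Separating two compact subsets of this family (Lemma 3) replaces all the arguments about paths.

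Joining each point to a finite fibre of a Noether normalization is an idea of Berkovich [Ber90, §3.2], also used in [GR]. From [GR] we take the use of normalized curves over extension fields, and of overconvergence. Restricting to lines is, of course, the classical method over $\mathbf C$.

## 2. Standard facts

Let $\mathbf D$ be the closed unit disc, with coordinate $t$ and Gauss point $\eta$. A tilde denotes reduction to the residue field, and $\|b\|=\max_i|b_i|$.

Our only input from potential theory concerns smooth curves.

**(T)** On a smooth strictly analytic curve over a nontrivially valued field, a subharmonic function is constant near any point where it has a local maximum. The subharmonic functions form a convex cone. See [Th, Propositions 3.1.11 and 3.1.8].

The other inputs are foundational.

**(F1) Topology.** An affinoid space is compact Hausdorff and has finitely many connected components. The projections $X_K\to X$ are surjective. Analytic fibres of morphisms carry the subspace topology. Any two extensions of $k$ embed in a third. See [Ber90, Chapters 1–2], [Ber93, §1.4] and [Duc, §1.2].

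**(F2) Dimension.** Consider strictly affinoid spaces over a nontrivially valued field. An integral one $Y$ of dimension $n$ admits a finite morphism to $\mathbf D^n$, and its normalization is finite [BGR, §6.1.2]. For every extension $K$, the space $Y_K\times\mathbf D_K$ has pure dimension $n+1$; that is, all maximal ideals of its algebra have height $n+1$ [Duc, §§1.4–1.5]. A finite injective homomorphism of affinoid algebras induces a surjection on spectra [Ber90, Corollary 2.1.16].

**(F3) Interior.** The set $\operatorname{Int}X$ is open. Each $x\in\operatorname{Int}X$ has a basis of affinoid neighbourhoods $U$ with $x\in\operatorname{Int}U$. Under a finite morphism or a ground field extension, preimages of interior points are interior [Ber93, §1.5]. We have $\partial\mathbf D=\{\eta\}$. If $X$ is affinoid, $x\in\operatorname{Int}X$, and $f$ is an analytic function with $|f|\le1$ on $X$, then $\widetilde{f(x)}$ is algebraic over $\tilde k$ [Ber90, Proposition 2.5.2].

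**(F4) Shilov boundary.** For affinoid $X$, the set $\Gamma(X)$ is finite [Ber90, Corollary 2.4.5]. It is the union of the Shilov boundaries of the irreducible components of $X$, and it is the image of $\Gamma(X_K)$ for every extension $K$ [GRW, Propositions 2.15 and 2.21].

**(F5) Recognizing Shilov points.** Let $k$ be nontrivially valued, let $\varphi\colon Y\to\mathbf D^n$ be finite, and let $y\in Y$. If $\widetilde{\varphi_1(y)},\dots,\widetilde{\varphi_n(y)}$ are algebraically independent over $\tilde k$, then $y\in\Gamma(Y)$. Indeed, the reduction $\tilde Y$ is finite over $\mathbf A^n_{\tilde k}$ [BGR, Theorem 6.3.5/1], so $y$ reduces to a generic point of $\tilde Y$. The points with this property are the Shilov points [Ber90, Proposition 2.4.4].

Finally, a continuous surjection of compact Hausdorff spaces is a *quotient map*: a subset of the target is open if its preimage is open.

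## 3. Preimages of lines

In this section and the next, $k$ is algebraically closed and nontrivially valued, and $Y$ is an integral strictly $k$-affinoid space of dimension $n$. Let $\varphi\colon Y\to\mathbf D^n$ be a finite morphism. Let $u$ be classically psh on $Y$, and let $M$ be the set where $u$ attains its maximum. By upper semicontinuity, $M$ is closed and nonempty.

For an extension $K/k$ and $a,b\in K^n$ with $\|a\|,\|b\|\le 1$, define the closed analytic subspace

$$C(a,b)=\{(y,t):\varphi(y)=a+tb\}\subset Y_K\times\mathbf D_K .$$

It has two projections, $e\colon C(a,b)\to Y$ and $t\colon C(a,b)\to\mathbf D_K$. The second is finite, being a base change of $\varphi$.

**Lemma 1.** *Let $C=C(a,b)$.*

1. *$C$ has pure dimension one, and each connected component of $C$ surjects onto $\mathbf D_K$.*
2. *$\partial C\subset t^{-1}(\eta)$.*
3. *If $\|b\|<1$, then $C\to Y_K$ factors through $\operatorname{Int}C(a,b')$ for some $b'$.*

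*Proof.* The space $C$ is cut out by $n$ equations in a space of pure dimension $n+1$. By Krull's height theorem, each irreducible component has dimension at least one. Being finite over $\mathbf D_K$, it has dimension exactly one and surjects onto $\mathbf D_K$ by (F2). This proves (1). Part (2) follows from (F3), since $t$ is finite.

For (3), choose $c\in k$ with $\|b\|<|c|<1$. The morphism $(y,t)\mapsto(y,ct)$ sends $C(a,b)$ into the part of $C(a,b/c)$ where $|t|<1$. This part lies in the interior by (2). ∎

**Lemma 2.** *For $C=C(a,b)$, the set $e^{-1}(M)\cap\operatorname{Int}C$ is open in $C$.*

*Proof.* Let $L$ be a completed algebraic closure of $K$, and let $C'$ be the normalization of $(C_L)_{\rm red}$. The projection $\nu\colon C'\to C$ is surjective, hence a quotient map. The open set $S=\nu^{-1}(\operatorname{Int}C)$ is boundaryless by (F3). It is a normal curve over an algebraically closed field, so it is smooth.

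On each connected component of $S$, the function $u\circ e\circ\nu$ is subharmonic or identically $-\infty$. By (T), the subset of $S$ where it equals $\max u$ is open. This subset is $\nu^{-1}\bigl(e^{-1}(M)\cap\operatorname{Int}C\bigr)$. ∎

For $w\in Y$, put $C_w=C(0,\varphi(w))$, taken over the completed residue field $K=\mathscr H(w)$.

**Lemma 3.** *Let $W\subset Y$ be open and let $E\subset Y$ be any subset. Suppose that, for every $w\in W$, the preimage of $E$ in $C_w$ is a union of connected components. Then $E\cap W$ is open.*

*Proof.* Consider the affinoid space

$$Z=\{(w,y,t):\varphi(y)=t\,\varphi(w)\}\subset Y\times Y\times\mathbf D,$$

with its three projections $q,e,t$. The fibre $q^{-1}(w)$ is $C_w$. The morphism $\sigma(w)=(w,w,1)$ is a section of $q$, and $e\circ\sigma=\mathrm{id}$. Let $G_w$ be the connected component of $C_w$ containing $\sigma(w)$. Put

$$B=\{t=0\}\cap e^{-1}\bigl(\varphi^{-1}(0)\setminus E\bigr)\subset Z.$$

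This set is closed, because $\varphi^{-1}(0)$ is finite.

Let $w\in W$. By hypothesis, $e(G_w)$ lies in $E$ if $w\in E$, and misses $E$ otherwise. By Lemma 1(1), $G_w$ contains a point with $t=0$, and $e$ sends any such point into $\varphi^{-1}(0)$. Therefore

$$w\in E\iff G_w\cap B=\emptyset. \tag{$*$}$$

Now fix $x\in E\cap W$. The compact sets $G_x$ and $(C_x\setminus G_x)\cup B$ are disjoint by $(*)$. Choose disjoint open neighbourhoods $V$ and $V'$ of these two sets in $Z$. The set $q\bigl(Z\setminus(V\cup V')\bigr)$ is compact and misses $x$. So for all $w\in W$ near $x$ we have

$$C_w\subset V\cup V'\qquad\text{and}\qquad\sigma(w)\in V.$$

For such $w$, the connected set $G_w$ lies in $V$ and hence misses $B$. By $(*)$, $w\in E$. ∎

## 4. The two maximum principles on $Y$

**Proposition 4.** *The set $M\cap\operatorname{Int}Y$ is open.*

*Proof.* Let $x\in M\cap\operatorname{Int}Y$. By (F3), the reductions $\widetilde{\varphi_i(x)}$ lie in the algebraically closed field $\tilde k$. After subtracting constants from the $\varphi_i$, we may therefore assume that $x$ lies in the open set

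$$W=\{w\in Y:\|\varphi(w)\|<1\}.$$

For $w\in W$, the preimage of $M$ in $C_w$ is open by Lemmas 1(3) and 2. It is also closed, so it is a union of connected components. By Lemma 3, $M\cap W$ is an open neighbourhood of $x$. ∎

**Proposition 5.** *The set $M$ meets $\Gamma(Y)$.*

*Proof.* Choose $x\in M$. Let $K$ be the completion of the rational function field $\mathscr H(x)(b_1,\dots,b_n)$ for the Gauss norm. Put $a=\varphi(x)$ and $b=(b_1,\dots,b_n)$. Then $(x,0)$ defines a $K$-rational point of $C=C(a,b)$. Let $G$ be its connected component.

The set $N=G\cap e^{-1}(M)$ is closed and nonempty. We claim that it contains a point $z$ above $\eta\in\mathbf D_K$. Otherwise $N$ is open by Lemmas 1(2) and 2. Then $N=G$, contradicting Lemma 1(1).

Put $y=e(z)\in M$. Since $z$ lies above $\eta$, the elements $\tilde t,\tilde b_1,\dots,\tilde b_n$ of $\widetilde{\mathscr H(z)}$ are algebraically independent over $\widetilde{\mathscr H(x)}$. Hence the elements

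$$\widetilde{\varphi_i(y)}=\tilde a_i+\tilde t\,\tilde b_i\qquad(1\le i\le n)$$

are algebraically independent over $\tilde k$. By (F5), $y\in\Gamma(Y)$. ∎

## 5. Proof of the theorem

Now $k$ is arbitrary. Let $U$ be a nonempty $k$-affinoid space. Choose an algebraically closed, nontrivially valued extension $k'$ such that $U_{k'}$ is strictly affinoid [Ber90, §2.1]. Let $Y_1,\dots,Y_r$ be the reduced irreducible components of $U_{k'}$. The projection

$$\rho\colon Y_1\sqcup\dots\sqcup Y_r\longrightarrow U$$

is a quotient map. By (F3) and (F4),

$$\rho^{-1}(\operatorname{Int}U)\cap Y_j\subset\operatorname{Int}Y_j
\qquad\text{and}\qquad
\rho(\Gamma(Y_j))\subset\Gamma(U).$$

Let $u$ be classically psh on $U$, and let $M$ be the set where it attains its maximum. Each set $\rho^{-1}(M)\cap Y_j$ is either empty or the set where the classically psh function $u\circ\rho|_{Y_j}$ attains its maximum. At least one of these sets is nonempty.

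**Proof of (A).** Choose an affinoid neighbourhood $U$ of $x$ on which $u\le u(x)$, so that $x\in M\cap\operatorname{Int}U$. By Proposition 4, $\rho^{-1}(M\cap\operatorname{Int}U)$ is open. Hence $M\cap\operatorname{Int}U$ is open in $U$, and $u$ is constant near $x$.

**Proof of (B).** Take $U=X$. By Proposition 5, $\rho^{-1}(M)$ meets some $\Gamma(Y_j)$. Hence $M$ meets $\Gamma(X)$.

**Proof of (C).** This deduction is the one in [GR]. The pluriharmonic functions form a vector space by (T). Cover $X$ by finitely many affinoid domains $U_i$. If a pluriharmonic function $h$ vanishes on the finite set $\Sigma=\bigcup_i\Gamma(U_i)$, then (B), applied to $h$ and $-h$ on each $U_i$, gives $h=0$. So restriction embeds the space of pluriharmonic functions in $\mathbf R^\Sigma$. ∎

## 6. Complement: connectivity by curves

The connectivity theorem of [GR] was not needed above, but it also follows from Lemmas 1 and 3.

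As in [GR, Definition 5.1], a *curve in $X$* is the image of a composite $C\to X_K\to X$, where $C$ is a compact separated $K$-analytic space of dimension at most one. The curve is *overconvergent* if $C\to X_K$ can be chosen to factor as $C\to\operatorname{Int}C'\subset C'\to X_K$, with $C'$ separated of dimension at most one.

**Corollary** ([GR, Theorem 5.4]). *Any two points of a connected $k$-analytic space $X$ lie on a connected curve in $X$. If $\partial X=\emptyset$, the curve can be chosen overconvergent.*

*Proof.* A point is an overconvergent curve. The union of two curves is a curve: pass to a common extension and take a disjoint union. The same holds for overconvergent curves, by (F3). Thus lying on a common connected curve is an equivalence relation, and so is lying on a common connected overconvergent curve. It suffices to show that each class $E$ is open.

Let $U\subset X$ be an affinoid domain. Take $\rho$ as in §5, and let $Y$ be one of the $Y_j$, with a Noether normalization $\varphi$.

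Consider the first relation. Every connected component of every $C_w$ maps onto a connected curve in $X$. Lemma 3 with $W=Y$ shows that $\rho^{-1}(E)\cap Y$ is open. So $E\cap U$ is open in $U$. Every point of $X$ has a neighbourhood that is a finite union of affinoid domains containing it, so $E$ is open.

Consider the second relation, and let $x\in\operatorname{Int}Y$. As in Proposition 4, arrange that $x\in W=\{\|\varphi\|<1\}$. For $w\in W$, the components of $C_w$ map onto overconvergent curves by Lemma 1(3). So $\rho^{-1}(E)\cap W$ is open by Lemma 3. Varying $x$ and $Y$, we find that $\rho^{-1}(E\cap\operatorname{Int}U)$ is open, so $E\cap\operatorname{Int}U$ is open in $U$. If $\partial X=\emptyset$, then (F3) shows that $E$ is open. ∎
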